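\documentclass[amsmath,amssymb,aps,reprint,twocolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\nn}{$n$--$\overline{n}$}
\newcommand{\MG}{M_\mathrm{GUT}}

\begin{document}

\title{From $n$--$\overline{n}$ Oscillation to Neutrino Mass:\\
A Classification of Minimal $SU(5)$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extensions of the Georgi--Glashow model that make neutrinos Majorana particles also induce neutron--antineutron (\nn) oscillation, and a recent survey found a few in which the signal can be observed. We replace the survey with a classification and establish the converse connection. Among renormalizable $SU(5)$ models with two new representations of any dimension, exactly six generate a $d=9$ oscillation operator at tree level without a proton decay mediator. Three are new, including the smallest, which adds a scalar $15$ and a fermionic $24$. A single representation is insufficient at any loop order, and the diagram proposed for the Zee model vanishes. For any number of multiplets, barring mixing of the Standard Model fermions or the scalar mediators with other representations, such an oscillation diagram implies a Majorana neutrino mass diagram at tree level or at one loop. Finally, if only color-singlet and color-sextet scalars lie below the unification scale, one-loop unification consistent with proton decay requires a scalar $50$. We give a solution of this kind with an observable oscillation time.
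\end{abstract}

\maketitle

\section{Introduction}\label{sec:01}

The Georgi--Glashow (GG) model~\cite{GG} conserves $B-L$, so it has neither Majorana neutrino masses nor \nn\ oscillation. Once $B-L$ is broken by two units, quark--lepton unification ties these two phenomena together~\cite{MM,RS}. Super-Kamiokande requires $\tau_{n-\overline n}>4.7\times10^8$\,s~\cite{SK} and NNBAR aims at $3\times10^9$\,s~\cite{NNBAR}. It is therefore useful to know what a signal would say about $SU(5)$.

Dor\v{s}ner, Fajfer, and Saad~\cite{DFS} showed that the familiar neutrino mass mechanisms, once embedded in $SU(5)$, all induce \nn\ oscillation. They examined representative models with at most two new multiplets of dimension up to fifty. Four of these were found to allow an observable signal without rapid proton decay: variants of the Type II, Type III, and Zee--Babu models, and the Zee model. The first two were developed into realistic theories in Ref.~\cite{DFS0}. This leaves open whether the list is complete, and whether a signal forces a neutrino mass mechanism when none is assumed at the outset.

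We answer both questions for tree-level oscillation. We start from the six-quark operator and derive the $SU(5)$ representations, with no bound on their dimension. The resulting six models are in Table~\ref{tab:models}. We then show that the multiplets responsible for the oscillation also generate a Majorana neutrino mass diagram with at most one loop. We further address gauge coupling unification, which Ref.~\cite{DFS} set aside.

Several ingredients are known. Tree-level completions of the $d=9$ operators under the Standard Model (SM) gauge group are listed in Refs.~\cite{CX,HST}, and the mediator pairs of Sec.~\ref{sec:02} are among them. The three purely scalar pairs were shown to be free of proton decay in Ref.~\cite{AFW}; see also Ref.~\cite{BM12}. Babu and Mohapatra~\cite{BM14} showed that observing both proton decay and \nn\ oscillation would imply Majorana neutrinos, by an argument that does not identify the mass mechanism. The loop diagram that we use is the colored seesaw of Ref.~\cite{FW}, and $SU(5)$ neutrino mass models with large multiplets are catalogued in Ref.~\cite{KLV}. Sextets have been used for unification in $SO(10)$~\cite{BM12,FHH}, and in an $SU(5)$ model of double beta decay with two $15$'s and a $50$~\cite{FH}. What we add are the $SU(5)$ classification, the converse statement, and the unification bounds.

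In Sec.~\ref{sec:02} we identify the mediators compatible with a long-lived proton and compute their rates. Sec.~\ref{sec:03} contains the $SU(5)$ models and their consequences for neutrino mass and unification. We conclude in Sec.~\ref{sec:04}.

\section{Implications of Proton Longevity for \texorpdfstring{\nn}{n-nbar} Oscillation}\label{sec:02}

The GG multiplets are $\overline5_F=(d^c,L)$, $10_F=(Q,u^c,e^c)$, $5_S=(T,H)$, and $24_S$. A \emph{model} is a choice of further scalars and fermions, with the most general renormalizable Lagrangian. We consider $d=9$ amplitudes, i.e., those without insertions of the electroweak vacuum expectation value (VEV). Indices $a,b,\dots$ refer to $SU(5)$, Greek indices to color, and $i,j,k,l$ to weak isospin.

\textbf{Mediators}:
A tree diagram with six incoming quarks has three fermion lines, and there are two ways to connect them. In \textbf{TOPOLOGY A} each line emits one boson, and the three bosons meet in a cubic vertex. In \textbf{TOPOLOGY B} one line contains a fermion propagator and exchanges a boson with each of the other two lines. In both cases every internal boson ends on a pair of quarks.

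The superheavy gauge bosons and the scalars $(\overline3,1,1/3)$, $(\overline3,3,1/3)$, and $(\overline3,1,4/3)$ can also couple to a quark and a lepton. We call them proton decay mediators, and call a diagram \emph{safe} if it contains none of them. This is the criterion of Ref.~\cite{DFS}, where it is noted that a TeV-scale triplet with order-one diquark couplings needs leptoquark couplings below about $10^{-24}$. The remaining triplet, $(\overline3,1,-2/3)$, is antisymmetric in flavor and does not couple to two down quarks. A safe diagram can thus contain only the scalars
\begin{equation}
\begin{aligned}
S_{dd}&=(6,1,-2/3), & S_{uu}&=(6,1,4/3),\\
S_{ud}&=(6,1,1/3), & S_{QQ}&=(6,3,1/3).
\end{aligned}
\end{equation}

In \textbf{TOPOLOGY A} the three hypercharges add up to zero, so they are $(-\frac23,-\frac23,\frac43)$ or $(-\frac23,\frac13,\frac13)$. Weak isospin then leaves $S_{dd}S_{dd}S_{uu}$, $S_{dd}S_{ud}S_{ud}$, and $S_{dd}S_{QQ}S_{QQ}$.

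In \textbf{TOPOLOGY B} the fermion lies in $6\otimes3=8\oplus10$ at each of its two vertices. These representations must be conjugate to each other, so the fermion is an octet. There are three cases.
\begin{itemize}
\item One scalar is $S_{dd}$ and the other is a different sextet. The diagram then contains one of the three scalar pairs just found, in addition to the octet.
\item Both scalars are $S_{dd}$. The two remaining quarks carry $Y=4/3$, so they are $u_Ru_R$ and the fermion is $F_8=(8,1,0)$.
\item Neither scalar is $S_{dd}$. Each scalar has $Y\ge1/3$ and each quark has $Y\ge-1/3$, so all four bounds are saturated and the quarks are $d_Rd_R$. Isospin leaves $S_{ud}S_{ud}$ with $F_8$, or $S_{QQ}S_{QQ}$ with $F_{83}=(8,3,0)$.
\end{itemize}
Every safe diagram therefore contains one of six pairs, $(S,S')$ or $(S,F)$, with
\begin{equation}\label{eq:pairs}
\begin{array}{c|ccc}
S & S_{dd} & S_{ud} & S_{QQ}\\ \hline
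S' & S_{uu} & S_{dd} & S_{dd}\\
F & F_8 & F_8 & F_{83}
\end{array}
\end{equation}

\textbf{Oscillation rates}:
Each pair gives a nonzero amplitude on its own. For symmetric color tensors define
\begin{equation}
[A,B,C]=\epsilon_{\alpha\beta\gamma}\epsilon_{\alpha'\beta'\gamma'}
A^{\alpha\alpha'}B^{\beta\beta'}C^{\gamma\gamma'} .
\end{equation}
Let $J$ be the color-symmetrized quark pair that labels $S$, i.e., $d_Rd_R$, $u_Rd_R$, or $QQ$. Let $J'=qq$ be the remaining pair, with $q=u_R$ for $S=S_{dd}$ and $q=d_R$ otherwise. Up to Hermitian conjugates, the relevant terms are
\begin{equation}
\begin{aligned}
-\mathcal L_\mathrm{A}&=g\,S^\dagger J+g'S'^\dagger J'+\tfrac12\mu\,[S,S,S'],\\
-\mathcal L_\mathrm{B}&=g\,S^\dagger J+h\,K^\delta_\gamma F^\gamma_\delta
+\tfrac12M_F F^\gamma_\delta F^\delta_\gamma ,
\end{aligned}
\end{equation}
where $K^\delta_\gamma=\epsilon_{\alpha\beta\gamma}q^\alpha S^{\beta\delta}$. Two weak triplets are contracted with $\epsilon_{ik}\epsilon_{jl}$. The matrix $K$ is traceless because $S$ is symmetric, and $K^\delta_\gamma K^\gamma_\delta=-[S,S,J']$. Integrating out the mediators gives
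\begin{equation}\label{eq:L9}
\mathcal L_9=\frac{\kappa g^2}{2M_S^4}[J,J,J'],\quad
\kappa_\mathrm{A}=\frac{\mu g'}{M_{S'}^2},\quad
\kappa_\mathrm{B}=-\frac{h^2}{M_F}.
\end{equation}

We use the basis of Ref.~\cite{lattice}, in which $\mathcal O^1=4[uu,dd,dd]$ and $\mathcal O^2=4[ud,ud,dd]$. There $\mathcal O^2-\mathcal O^1=3\mathcal O^3$ when the first two chiralities agree, $Q_1=-4\mathcal O^3_{RRR}$, and $Q_3=-4\mathcal O^3_{LLR}$. The matrix element of $\mathcal O^1_{RRR}+4\mathcal O^2_{RRR}$ vanishes in the isospin limit. The operator $[J,J,J']$ equals $\mathcal O^1_{RRR}/4$ for $S_{dd}$, $\mathcal O^2_{RRR}/4$ for $S_{ud}$, and $(\mathcal O^1_{LLR}-\mathcal O^2_{LLR})/2$ for $S_{QQ}$. With $\mathcal M_I=\langle\overline n|Q_I|n\rangle$ we find
\begin{equation}\label{eq:rate}
\begin{gathered}
\tau^{-1}_{n-\overline n}=\frac{|\kappa g^2\mathcal M_S|}{2M_S^4},\\
(\mathcal M_{dd},\mathcal M_{ud},\mathcal M_{QQ})
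=\left(\tfrac3{20}\mathcal M_1,-\tfrac3{80}\mathcal M_1,\tfrac38\mathcal M_3\right).
\end{gathered}
\end{equation}
The lattice values at $700$\,TeV are $\mathcal M_1=-2.6(7)\times10^{-4}\,\mathrm{GeV}^6$ and $\mathcal M_3=-4.7(1.1)\times10^{-4}\,\mathrm{GeV}^6$~\cite{lattice}. They give the mass windows of Table~\ref{tab:models}.

\textbf{Nucleon stability}:
Nucleon decay needs an operator with an odd number of lepton fields. At $d\le5$ such an operator contains one lepton, one other fermion $\psi$, and a bosonic factor of dimension at most two. Suppose that all light scalars are color singlets or sextets. The products
\begin{equation}\label{eq:66}
6\otimes6=\overline6\oplus15\oplus15',\qquad 6\otimes\overline6=1\oplus8\oplus27
\end{equation}
contain no triplet, so $\psi$ cannot be a color triplet. If $\psi=F$ and $S$ is the only light sextet, the bosonic factor must be $S^\dagger S$ or a gluon field strength. Both have $Y=0$, as does $F$, while the lepton does not.

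No such operator therefore exists for any of the six pairs, or for any collection of color-singlet and color-sextet scalars. Nucleon decay then costs at least two powers of a superheavy mass, as it does in the GG model.

\begin{table*}[t]
\centering
\small
\begin{tabular}{c|c|c|c|c|c}
\hline
\textbf{CONTENT} & \textbf{TOPOLOGY} & \textbf{MEDIATORS} & \textbf{WINDOW} (TeV) & $\nu$ \textbf{MASS} & \textbf{EARLIER WORK}\\
\hline
$\mathrm{GG}+15_S+45_S$ & \textbf{A} & $S_{ud},\ S_{dd}$ & 320--470 & Type II & \cite{DFS0,DFS}\\ \hline
$\mathrm{GG}+15_S+50_S$ & \textbf{A} & $S_{dd},\ S_{uu}$ & 430--620 & Type II & \cite{FH,DFS}\\
 & & $S_{QQ},\ S_{dd}$ & 580--830 & & \\ \hline
$\mathrm{GG}+45_S+24_F$ & \textbf{B} & $S_{ud},\ F_8$ & 320--470 & Types I, III & \cite{DFS0,DFS}\\ \hline
$\mathrm{GG}+15_S+24_F$ & \textbf{B} & $S_{dd},\ F_8$ & 430--620 & Types I, II, III & --\\ \hline
$\mathrm{GG}+45_S+75_F$ & \textbf{B} & $S_{ud},\ F_8$ & 320--470 & Type I & --\\ \hline
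$\mathrm{GG}+50_S+75_F$ & \textbf{B} & $S_{QQ},\ F_{83}$ & 580--830 & one-loop & --\\ \hline
\end{tabular}
\caption{All models with two new representations and a safe tree-level \nn\ diagram. The first mediator in each row is exchanged twice. The window is the common mass that places $\tau_{n-\overline n}$ between the Super-Kamiokande limit and the NNBAR reach, for $g=g'=h=1$ and $\mu$ equal to that mass. The last column refers to earlier studies of \nn\ oscillation.}
\label{tab:models}
\end{table*}

\section{Models}\label{sec:03}

We count a representation and its conjugate as one, and count scalars and fermions separately. Unless stated otherwise, any number of copies is allowed. Gauge singlets and extra copies of the GG multiplets or of their conjugates are not counted as new.

\textbf{Two new representations}:
\emph{A model with two new representations has a safe tree-level \nn\ diagram if and only if it is one of the six models of Table~\ref{tab:models}.}

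We first prove necessity. Let $N$ be the quintality of a representation, i.e., the number of upper indices minus the number of lower indices, modulo five. Both components of the $5$ satisfy
\begin{equation}\label{eq:N}
N\equiv12\,Y \pmod 5 ,
\end{equation}
so every component of every representation does. Thus $S_{dd}$ has $N=2$, the other sextets have $N=\pm1$, and $F_8$ and $F_{83}$ have $N=0$. No scalar representation, taken together with its conjugate, contains both $S_{dd}$ and another sextet. The GG multiplets contain neither sextet scalars nor octet fermions.

Each pair in Eq.~\eqref{eq:pairs} therefore uses up both new representations, and diagrams with two different sextets and an octet are excluded. Two more facts follow from Eq.~\eqref{eq:N}. The new fermion, if present, has $N=0$ and cannot mix with the quarks, which stay in $\overline5_F$ and $10_F$. The new scalars have $N\neq0$ and contain no SM singlet, so only $24_S$ and gauge singlets have large VEVs.

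Each sextet must couple to two quarks. The relevant products are~\cite{Slansky}
\begin{equation}
\begin{gathered}
\overline5\otimes\overline5=\overline{10}\oplus\overline{15},\qquad
\overline5\otimes10=5\oplus45,\\
10\otimes10=\overline5\oplus\overline{45}\oplus\overline{50},
\end{gathered}
\end{equation}
and they force $S_{dd}\in15_S$, $S_{ud}^\dagger\in45_S$, and $S_{uu},S^\dagger_{QQ}\in50_S$. The scalar pairs give $15_S+45_S$ and $15_S+50_S$.

The octet fermion couples to $u^cS_{dd}^\dagger$, $d^cS_{ud}^\dagger$, or $d^cS_{QQ}^\dagger$. Up to conjugation, its representation $R$ must appear in the corresponding product,
\begin{equation}\label{eq:prod}
\begin{aligned}
10\otimes\overline{15}&=24\oplus126,\\
\overline5\otimes45&=24\oplus75\oplus126,\\
\overline5\otimes50&=75\oplus175' .
\end{aligned}
\end{equation}
The $126$ and $175'$ are complex, and only one member of each conjugate pair has the required coupling. The diagram then needs a mass term of the form $RR$ or $RR\,24_S$. The first does not exist for a complex $R$.

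The second requires $\overline R\subset R\otimes24$, so the highest weights of $R$ and $\overline R$ must differ by a root $e_a-e_b$. These weights are $(1,1,0,0,-2)$ and $(2,0,0,-1,-1)$ for the $126$, and $(1,1,1,-1,-2)$ and $(2,1,-1,-1,-1)$ for the $175'$. In both cases they differ in more than two entries, so this term does not exist either. Only the $24$ and $75$ remain, which gives the other four models.

For sufficiency we exhibit the vertices. We write the $50$ as a tensor $50_{ab,cd}$ with the symmetries of a Riemann tensor, or as its traceless dual $50^{abc}_{de}=\frac12\epsilon^{abcfg}50_{fg,de}$. The $75^{ab}_{cd}$ is traceless and antisymmetric in both pairs. The sextets are
\begin{equation}
\begin{gathered}
15^{\alpha\beta}=S_{dd}^{\alpha\beta},\qquad
45^{\alpha\beta}_\gamma=\epsilon^{\alpha\beta\delta}(S^\dagger_{ud})_{\delta\gamma},\\
50_{\alpha\beta,\gamma\delta}\propto\epsilon_{\alpha\beta\rho}\epsilon_{\gamma\delta\sigma}S_{uu}^{\rho\sigma},\quad
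50_{\alpha i,\beta j}\propto (S^\dagger_{QQ})_{\alpha\beta,ij}.
\end{gathered}
\end{equation}
Substitution shows that the three cubic vertices $[S,S,S']$ are contained in
\begin{equation}
\begin{gathered}
15^{ac}\,15^{bd}\,50_{ab,cd},\qquad
45^{*c}_{ab}\,45^{*b}_{dc}\,15^{ad},\\
\epsilon_{abcde}\,\epsilon_{a'b'c'd'e'}\,50^{*ab,a'b'}\,50^{*cd,c'd'}\,15^{ee'} .
\end{gathered}
\end{equation}
The conjugates of the vertices $KF$ are contained in
\begin{equation}\label{eq:yuk}
\begin{gathered}
10_F^{ab}\,(24_F)^c_b\,15^*_{ac},\qquad
\overline5_{Fa}\,45^{ab}_c\,(24_F)^c_b,\\
\overline5_{Fd}\,45^{ab}_c\,(75_F)^{dc}_{ab},\qquad
\overline5_{Fa}\,50^{abc}_{de}\,(75_F)^{de}_{bc}.
\end{gathered}
\end{equation}
The $24_F$ and $75_F$ are self-conjugate and have Majorana masses. Eq.~\eqref{eq:rate} then gives a nonzero amplitude in all six models, which completes the proof.

\textbf{Light mediators}:
The mediators can be light while their leptoquark partners stay superheavy. Up to a multiple of the identity, $\langle24_S\rangle$ is proportional to the projector on weak indices. Renormalizable terms thus give squared masses that are quadratic polynomials in the numbers of weak indices.

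Let $w$ be the total number of weak indices. For $15_S$ and $45_S$, a positive multiple of $w$ leaves only the sextet massless. For $50_{ab,cd}$, let $w_{1,2}$ count the weak indices in the two pairs. The form $x\,w(w-2)+y\,(w_1-w_2)^2$ with $y>x>0$ is non-negative, and vanishes only for $(w_1,w_2)=(0,0)$ and $(1,1)$. The only tensors supported there are $S_{uu}$ and $S_{QQ}^\dagger$. Adding multiples of $(w-2)^2$ and $w$ sets their masses. These choices are fine tunings, of the same kind as doublet--triplet splitting.

The components of a single $24_F$ or $75_F$ have masses $m+c\,m'$, with $m'\propto\langle24_S\rangle$ and $c$ given in Table~\ref{tab:b}. For the $24_F$, $c$ is the average of $6Y$ over the two indices. For the $75_F$, we view the field as a matrix on $10=(u^c,Q,e^c)$, where $6Y=(-4,1,6)$, and average over row and column.

The $(8,3,0)$, $(3,1,5/3)$, and $(6,2,5/6)$ each occupy one block of this matrix. The $(8,1,0)$ and $(3,2,-5/6)$ each occupy two blocks, with weights fixed by orthogonality to the $24$. This gives $c=\frac23(-4)+\frac13(1)=-\frac73$ and $c=\frac13(-\frac32)+\frac23(\frac72)=\frac{11}6$, respectively. Either octet can therefore be made light. A light $F_{83}$ comes with a light $(3,1,5/3)$, which is a color triplet and is covered by the argument around Eq.~\eqref{eq:66}.

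\textbf{The $15_S+24_F$ model}:
This is the smallest model in Table~\ref{tab:models}. It adds 39 components, compared with 60 for the smallest one known before. Both multiplets are the usual seesaw messengers of $SU(5)$~\cite{DFP,BS}, and it is the coupling between them, the first term in Eq.~\eqref{eq:yuk}, that makes a safe diagram possible. The Type II contribution alone can reproduce any neutrino mass matrix. For equal masses and couplings, the oscillation amplitude is four times that of the $45_S+24_F$ model.

\textbf{The $45_S+75_F$ model}:
Here one Yukawa coupling controls both $|\Delta L|=2$ and $|\Delta B|=2$. With norms $\frac12\sum|45|^2$ and $\frac14\sum|75|^2$, the doublet $H'$ and the octet are embedded as
\begin{equation}
\begin{gathered}
45^{\alpha i}_\beta=\frac{\delta^\alpha_\beta H'^i}{\sqrt{12}},\qquad
45^{ji}_k=-\frac{3(\delta^j_kH'^i-\delta^i_kH'^j)}{\sqrt{12}},\\
75^{\gamma\delta}_{\alpha\beta}=\sqrt{\tfrac23}\,
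\big(\delta^\gamma_\alpha F^\delta_\beta-\delta^\delta_\alpha F^\gamma_\beta
-\delta^\gamma_\beta F^\delta_\alpha+\delta^\delta_\beta F^\gamma_\alpha\big),\\
75^{i\delta}_{j\beta}=-\delta^i_jF^\delta_\beta/\sqrt6 .
\end{gathered}
\end{equation}
The singlet $\nu^c\in75_F$ is the matrix $\nu^c\,\mathrm{diag}(1,-1,3)/\sqrt{18}$ on $(u^c,Q,e^c)$. The third invariant of Eq.~\eqref{eq:yuk} then contains $d^cS_{ud}^\dagger F_8$ with coefficient $2\sqrt{2/3}$, and $LH'\nu^c$ with coefficient $(6+18)/\sqrt{12\cdot18}$. Both equal $\sqrt{8/3}$.

The Type I seesaw thus gives $m_\nu=-v'^2hh^T/M_{\nu^c}$, where $v'=\langle H'^0\rangle$ and $h$ is the same flavor vector as in Eq.~\eqref{eq:L9}, up to conjugation. Neglecting running,
\begin{equation}\label{eq:link}
\tau^{-1}_{n-\overline n}=\frac{3\,|g^2\mathcal M_1|}{160\,M_{S_{ud}}^4}
\left|\frac{M_{\nu^c}}{M_{F_8}}\,\frac{(D_c^Tm_\nu D_c)_{11}}{v'^2}\right| ,
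\end{equation}
where $D_c$ rotates $d^c$ to the mass basis. Two copies of $75_F$ are needed for two massive neutrinos at tree level. Eq.~\eqref{eq:link} continues to hold if their singlet and octet mass matrices are proportional.

\textbf{The $50_S+75_F$ model}:
The $50_S$ has no neutral color-singlet component, and $75_F$ does not couple to $\overline5_F5_S$. There is therefore no tree-level neutrino mass. It first arises at one loop, as shown below.

\textbf{One new representation}:
Eq.~\eqref{eq:N} already rules out a safe tree diagram, and loops do not help. Extend the GG model only by copies of one representation $R$, and keep all proton decay mediators superheavy. \emph{The renormalizable interactions of the remaining states either conserve $B$ or $B-L$, or contain a $|\Delta B|=1$ vertex.} To see this, note that conservation of $B-L$ is equivalent to that of $X=5(B-L)-4Y$, where $X=1,-3,-2,0$ for $10_F,\overline5_F,5_S,24_S$.
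\begin{itemize}
\item A fermion with $N\ne0$ can be given the $X$ of the GG fermion, or of its conjugate, with the same $N$. Every mass or Yukawa term allowed by quintality then conserves $X$.
\item A fermion with $N=0$ couples to the SM fermions only if $R=1$ or $24$, and then only through $5_S$. With $T$ removed, no vertex contains the color $\epsilon$ tensor, and $B$ is conserved.
\item If $R$ is a scalar without Yukawa couplings, quarks interact only with gauge bosons and Higgs doublets, and $B$ is conserved.
\item For $R=5_S$, $45_S$, or $50_S$, set $X=-2$. A scalar term has at most four fields, so it contains equally many with $N=1$ and $N=-1$, and conserves $X$.
\item For $R=10_S$ or $15_S$, the Yukawa terms conserve $B$ if the leptoquark ($Y=1/6$) has $B=1/3$ and the diquark ($Y=-2/3$) has $B=2/3$. A scalar term with $|\Delta B|=2$ needs three diquarks and at most one more field, or two diquarks and two leptoquarks. Neither can have zero hypercharge.
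\end{itemize}

\textbf{Zee model}:
The diagram of Ref.~\cite{DFS} for $\mathrm{GG}+10_S+45_S$ joins two $S_{ud}$ lines to the diquark $(\overline3,1,-2/3)\in10_S$. By Eq.~\eqref{eq:66}, $6\otimes6\otimes\overline3$ has no singlet, so this vertex vanishes. It is also the only renormalizable $B$-violating term of these two fields and $H$ that the electroweak symmetry allows. The proposed mediators therefore conserve $B$ to all loop orders.

\textbf{Neutrino mass from \nn\ oscillation}:
We now allow any number of new representations. We assume only that the SM fermions reside in $\overline5$'s and $10$'s, and the sextet mediators in $15$'s, $45$'s, and $50$'s, without mixing with other representations. This holds automatically in Table~\ref{tab:models}. No assumption is made about the octet fermions. \emph{If such a model has a safe tree-level \nn\ diagram, it has a nonvanishing Majorana neutrino mass diagram at tree level or at one loop.}

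The SM Higgs doublet has a component in $5_S$, because $45_S$ alone gives an antisymmetric up-type mass matrix. If the oscillation diagram contains $S_{dd}$, the model contains $15_S$. The terms $\overline5_F\overline5_F15_S$ and $5_S5_S15^*_S$ then give the Type II seesaw.

Otherwise, by Sec.~\ref{sec:02}, the diagram has a Majorana propagator of $F_8$ or $F_{83}$ between two $d^c$ vertices. Each vertex belongs to a term $\overline5_F45_SR$ or $\overline5_F50_SR$, with $R$ taken from Eq.~\eqref{eq:prod}. Both $45_S$ and $50_S$ contain a scalar $\Sigma=(8,2,1/2)$. We claim that the same term couples the same octet fermion to $L\Sigma$.

For $45_S$ with $R=24$, this coupling is $L_i45^{i\beta}_\gamma F^\gamma_\beta$. For $R=75$ or $126$, the fermion is a traceless tensor $R^{dc}_{ab}$, antisymmetric in $ab$, and the coupling is $2L_i45^{j\beta}_\delta R^{i\delta}_{j\beta}$. It could vanish only if $F_8$ resided entirely in $R^{\gamma\delta}_{\alpha\beta}$. This is impossible, since a traceless color tensor of that type contains no octet.

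For $50_S$ with $R=75$, the coupling is $4L_k50^{k\beta i}_{\gamma j}75^{\gamma j}_{\beta i}$. By the same trace argument, $\Sigma$ cannot reside entirely in $50^{\alpha\beta i}_{\gamma\delta}$. Hence $50^{k\beta i}_{\gamma j}\propto\epsilon^{ki}\Sigma^\beta_{\gamma j}$ with a nonzero coefficient. Finally, $\overline5\otimes50$ contains $(8,3,0)$ exactly twice, in $d^cS_{QQ}^\dagger$ and in $L\Sigma$. The $75$ takes a combination with both coefficients nonzero, so the orthogonal combination, which belongs to the $175'$, does as well. This proves the claim.

The two $\Sigma$ lines are joined by the quartic terms
\begin{equation}
5^*_a5^*_d\,45^{ab}_c45^{dc}_b,\qquad 5^*_a5^*_f\,50^{abc}_{de}50^{fde}_{bc}.
\end{equation}
Insert the Higgs VEV along $a=5$. Each term becomes $\mathrm{Tr}\,W^2$, with $W=45^{5b}_c$ or $50^{5bc}_{de}$. The neutral component $\Sigma^0$ enters the diagonal blocks of $W$ with real coefficients, so the coefficient of $\mathrm{Tr}(\Sigma^0\Sigma^0)$ is a nonzero sum of squares.

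Let $\lambda$ be this quartic coupling and $v$ the Higgs VEV. For one octet with $L\Sigma$ coupling $y$, we obtain the colored seesaw~\cite{FW},
\begin{equation}\label{eq:loop}
m_\nu\propto\frac{\lambda v^2\,yy^T}{16\pi^2}
\int_0^\infty\frac{M_F\,x\,dx}{(x+M_F^2)(x+M_\Sigma^2)^2}\neq0 .
\end{equation}
For several octets one sums over mass eigenstates. This completes the proof. The $50_S+75_F$ model shows that ``one loop'' cannot be replaced by ``tree level''. The argument does not fix the size of $m_\nu$, which depends on masses, such as $M_\Sigma$, that do not enter Eq.~\eqref{eq:rate}.

\begin{table}[t]
\centering
\small
\begin{tabular}{c|c|c|c}
\hline
\textbf{FIELD} & $(b_1,b_2,b_3)$ & $c\,(24_F)$ & $c\,(75_F)$\\ \hline
$S_{dd}$ & $(8/15,0,5/6)$ & & \\
$S_{uu}$ & $(32/15,0,5/6)$ & & \\
$S_{ud}$ & $(2/15,0,5/6)$ & & \\
$S_{QQ}$ & $(2/5,4,5/2)$ & & \\
$H'=(1,2,1/2)$ & $(1/10,1/6,0)$ & & \\
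$\Delta=(1,3,1)$ & $(3/5,2/3,0)$ & & \\
$(1,3,0)\in24_S$ & $(0,1/3,0)$ & & \\ \hline
$F_8$ & $(0,0,2)$ & $-2$ & $-7/3$\\
$F_3=(1,3,0)$ & $(0,4/3,0)$ & $3$ & --\\
$F_{32}=(3,2,-5/6)$ & $(10/3,2,4/3)$ & $1/2$ & $11/6$\\
$F_{62}=(6,2,5/6)$ & $(20/3,4,20/3)$ & -- & $-3/2$\\
$F_{83}+(3,1,5/3)$ & $(20/3,32/3,20/3)$ & -- & $1$\\ \hline
\end{tabular}
\caption{One-loop coefficients of the scalars (top) and fermions (bottom), and fermion mass coefficients $c$. Complex fermions include their conjugates.}
\label{tab:b}
\end{table}

\textbf{Gauge coupling unification}:
The realistic Type II model of Ref.~\cite{DFS0} unifies with the help of a light $(3,3,-1/3)$, whose diquark Yukawa matrix is set to zero to protect the proton. We ask which models can unify using only the scalars shown to be harmless in Sec.~\ref{sec:02}. We take one copy of each new representation. Color-singlet and color-sextet scalars may lie anywhere between $M_Z$ and $\MG$, all other scalars are at $\MG$, and $m$ and $m'$ are arbitrary.

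Let $t_I=\ln(\MG/M_I)$, and take $\alpha_{1,2,3}^{-1}(M_Z)=59.02,\,29.58,\,8.47$. One-loop unification requires
\begin{align}
185.0&=\tfrac{109}{15}\,t_Z+\textstyle\sum_I(b_1-b_2)_I\,t_I,\label{eq:12}\\
132.6&=\tfrac{23}{6}\,t_Z+\textstyle\sum_I(b_2-b_3)_I\,t_I,\label{eq:23}
\end{align}
with the coefficients of Table~\ref{tab:b}. \emph{In the four models without $50_S$, these equations imply $\MG<1.7\times10^{15}$\,GeV.}

Indeed, the negative scalar contributions to $b_1-b_2$ add up to at most $7/15$ in magnitude. Eq.~\eqref{eq:12} then gives
\begin{equation}\label{eq:b1}
6.8\,t_Z\le185.0+\Omega ,
\end{equation}
where $\Omega=0$ without new fermions, and
\begin{equation}
\Omega_{24}=\tfrac43\ln\left|\frac{M_{32}}{M_3}\right|,\qquad
\Omega_{75}=\tfrac43\ln\left|\frac{M_{62}^2M_{32}}{M_{83}^3}\right| .
\end{equation}
This settles $15_S+45_S$, for which $t_Z<27.3$. The other three models have a single sextet, with $b_1-b_3\ge-7/10$, and no other scalar with negative $b_1-b_3$. The sum of Eqs.~\eqref{eq:12} and \eqref{eq:23} gives
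\begin{equation}\label{eq:b2}
10.4\,t_Z\le317.6+2\ln|M_{32}/M_8| .
\end{equation}
If $|M_8|\ge|M_{32}|$, then $t_Z<30.55$, which is the stated bound.

Suppose instead that $|M_8|<|M_{32}|$. For $24_F$, Table~\ref{tab:b} gives $M_3=2M_{32}-M_8$, so $\Omega_{24}<0$. For $75_F$ it gives $5M_{83}=M_8+4M_{32}$ and $5M_{62}=4M_8+M_{32}$. Then $|M_{83}|>\frac35|M_{32}|$ and $|M_{62}|<|M_{32}|$, so $\Omega_{75}<4\ln\frac53$. In both cases Eq.~\eqref{eq:b1} gives $t_Z<27.6$, and the bound follows.

Without special flavor rotations, the gauge-mediated proton decay width is approximately~\cite{NP}
\begin{equation}\label{eq:pd}
\Gamma(p\to e^+\pi^0)\simeq\frac{5m_p}{32\pi}
\left(\frac{4\pi\alpha_\mathrm{GUT}\,A\,W_0}{\MG^2}\right)^2 ,
\end{equation}
with renormalization factor $A\simeq3$ and form factor $W_0\simeq0.13\,\mathrm{GeV}^2$. The limit of $2.4\times10^{34}$ years~\cite{SKp} then requires $\MG\gtrsim(5\text{--}6)\times10^{15}$\,GeV for $\alpha^{-1}_\mathrm{GUT}$ between $40$ and $30$. The four models miss the lifetime limit by about two orders of magnitude or more, so this class of spectra requires $50_S$.

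The $15_S+50_S$ model does unify. Let $S_{dd}$, $S_{QQ}$, $S_{uu}$, and $\Delta$ be the only new fields below $\MG$, and write $\ell_I=\ln(M_I/M_Z)$. Eqs.~\eqref{eq:12} and \eqref{eq:23} are solved by
\begin{equation}
\begin{aligned}
t_Z&=30.21+0.0138\,\ell_{QQ}-0.0922\,\ell_{dd}+0.0945\,\ell_\Delta,\\
\ell_{uu}&=159.1-5.2\,t_Z+1.8\,\ell_{QQ}-\ell_{dd}+0.8\,\ell_\Delta .
\end{aligned}
\end{equation}
Take $M_{dd}=M_{QQ}=450$\,TeV and a seesaw scale $M_\Delta=10^{14}$\,GeV. Then
\begin{equation}
\begin{gathered}
\MG\simeq8.5\times10^{15}\,\mathrm{GeV},\qquad \alpha_\mathrm{GUT}^{-1}\simeq30,\\
M_{uu}\simeq1\times10^{11}\,\mathrm{GeV}.
\end{gathered}
\end{equation}
For $g=g'=1/2$ and $\mu=450$\,TeV, Eq.~\eqref{eq:rate} gives $\tau_{n-\overline n}\simeq1.1\times10^9$\,s, within the reach of NNBAR. Eq.~\eqref{eq:pd} gives a proton lifetime of about $10^{35}$ years, and the superheavy scalar triplets can contribute at a comparable level.

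The observed neutrino mass scale follows for a $5_S5_S15^*_S$ coupling of a few times $10^{13}$\,GeV. Keeping $\mu$ much smaller is a further tuning of the scalar potential. No Yukawa coupling has to be suppressed to protect the proton.

The charged fermion masses can be corrected by a $45_S$ at $\MG$~\cite{GJ}, which leaves Eqs.~\eqref{eq:12} and \eqref{eq:23} unchanged. It also frees the rotation of $d^c$ relative to $L$. In the down-quark mass basis we can then take the $S_{dd}$ couplings to be diagonal and in the ratio $m_3:0:m_2$ of the neutrino masses, and give $S_{QQ}$ only a $11$ entry. Tree-level kaon mixing is absent. The coefficients for $D^0$ and $B_d$ mixing are about $3\times10^{-14}$ and $10^{-13}\,\mathrm{GeV}^{-2}$, below the limits of $7\times10^{-13}$ and $2\times10^{-11}\,\mathrm{GeV}^{-2}$~\cite{UTfit}.

All unification results here are at one loop, with the superheavy scalars taken degenerate. Two-loop and threshold corrections will shift the masses, and the proton lifetime is sensitive to them.

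\section{Conclusions}\label{sec:04}

We have classified the minimal renormalizable $SU(5)$ models in which \nn\ oscillation arises at tree level without a proton decay mediator, and traced the oscillation back to neutrino mass. Our findings are as follows.
\begin{itemize}
\item With two new representations of any dimension there are exactly six models. The $15_S+24_F$, $45_S+75_F$, and $50_S+75_F$ models are new in this context, and the first is the smallest of the six.
\item With one new representation, the interactions of the light states cannot give the oscillation at any loop order without also violating $B$ by one unit. The mediators proposed for the Zee model conserve $B$.
\item For any number of multiplets, under the stated condition on mixing, a safe tree-level oscillation diagram implies a Type II seesaw or a one-loop colored seesaw. In the $45_S+75_F$ model the amplitude is proportional to an entry of the neutrino mass matrix.
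\item If only color-singlet and color-sextet scalars are light, one-loop unification and the proton lifetime exclude the four models without $50_S$. The $15_S+50_S$ model unifies with an observable oscillation time.
\end{itemize}
We have not classified models with two or more new representations in which the oscillation first appears through loops or at $d>9$.

\end{document}
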